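# A Short Proof that Pareto-Optimal Sets of Matchings Are Condorcet-Winning

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider elections in which the alternatives are matchings of agents to objects, the matched objects must be independent in a matroid, and each agent has a partial order over her objects. Kavitha, Matuschke, and Schmidt-Kraepelin (2026) proved that every Pareto-optimal set of at least two such matchings is weakly Condorcet-winning. Under strict rankings it is Condorcet-winning, unless some matching is a top choice of all agents. Their proof builds a branching from paths in several matroid exchange graphs.

We prove the full theorem with one minimal choice and one count, directly from the matroid axioms. For a Pareto-optimal set of $k$ matchings, the count shows that a competitor who wins $p\ge 1$ votes loses at least $(k-1)p+1$ votes. This bound is tight.

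## 1 Introduction

In a matching problem with one-sided preferences, agents compete for objects, such as course seats or apartments, and the objects have no preferences of their own. Two matchings can be compared by letting the agents vote. A matching that loses no such vote is called *popular*, or a weak Condorcet winner. Three agents who rank the same three objects in the same strict order already admit no popular matching.

One remedy is to select several matchings and let each agent compare a competitor with the best that the selection offers her. A selection that no competitor defeats is a *weakly Condorcet-winning set*, and the least size of such a set is the *weak Condorcet dimension*.

Kavitha, Matuschke, and Schmidt-Kraepelin [2026] found a very general source of such sets: every Pareto-optimal set of two or more matchings is one. Their theorem allows a matroid constraint on the matched objects and arbitrary partial orders as preferences. It implies that the weak Condorcet dimension is at most $2$ under weak rankings. The purpose of this paper is to give the theorem a short, elementary proof.

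### 1.1 Our Contribution

We prove the theorem of Kavitha et al. in full, including its statement on strict rankings (Theorem 4.1). Table 1 compares the two proofs.

| | Kavitha et al. [2026] | This paper |
|---|---|---|
| Changes to the instance | dummy objects, truncation | none |
| Matroid tools | bijective basis exchange [Brualdi 1969], simultaneous exchange [Frank 1981], extensions to one and to several paths | the axioms |
| Main construction | a branching made of paths in exchange graphs | a minimal set of agents |
| Pareto improvements needed for the vote count | three | one |

*Table 1. Ingredients of the two proofs.*

The idea is as follows. Given $k$ matchings and a competitor, we let a group of agents give up their present objects and offer their objects in the competitor to all $k$ matchings at once. We choose the group to be minimal subject to a rank condition. If every member's offer raises the rank in some matching, all members can be placed simultaneously, which is a Pareto improvement. Hence some offer raises the rank nowhere. We withdraw it and count the objects that remain.

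The count gives an inequality for every $k$ (Lemma 4.3), which we show to be tight (Proposition 4.4). The inequality can also be extracted from the branching of Kavitha et al., so our contribution is its proof.

### 1.2 Related Work

The closest work is that of Kavitha et al. [2026], and we know of no other proof of their theorem. We take from them the model, the classification of agents by their votes, and the final deduction about top-choice matchings. Their warm-up also contains the device of letting each agent keep only one of her objects. We do not assume any of their lemmas.

Independently of them, Connor et al. [2025] showed that two matchings suffice under weak rankings, even if agents are weighted. They analyze the output of a particular algorithm and treat neither matroids nor partial orders. Their analysis uses the fact that the saturated objects are held by twice as many agents, and our final count is of the same kind.

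Condorcet-winning sets are due to Elkind et al. [2015]. In general elections with strict rankings over the alternatives, six alternatives suffice [Charikar et al. 2025], and in fact five do [Song et al. 2026]. These bounds do not cover matchings, since an agent is indifferent among all matchings that give her the same object.

**Popular structures.** Popularity goes back to Gärdenfors [1975] and was studied for one-sided preferences by Abraham et al. [2007]. Algorithms that find a single popular solution under a matroid constraint, when one exists, were given by Kavitha et al. [2024] and, for weighted agents, by Iwamasa et al. [2026]. Withdrawing offers that are spanned by other elements is reminiscent of rejection in deferred acceptance for matroids [Fleiner 2003], although we use no result from that theory.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, $X+x=X\cup\{x\}$, and $X-x=X\setminus\{x\}$. All sets are finite.

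### 2.1 Matchings under Matroid Constraints

**Matroids.** A *matroid* on $O$ is a nonempty family $\mathcal I\subseteq 2^O$ of *independent* sets that is closed under taking subsets and satisfies the augmentation axiom: if $I,J\in\mathcal I$ and $|I|<|J|$, then $I+o\in\mathcal I$ for some $o\in J\setminus I$. The *rank* $r(X)$ is the largest size of an independent subset of $X$. Clearly, $r$ is monotone and $r(X)\le|X|$. We need one further standard fact.

**Fact 2.1.** *If $r(X+o)>r(X)$ and $I\subseteq X$ is independent, then $o\notin I$ and $I+o$ is independent.*

*Proof.* Clearly $o\notin X$. Augment $I$ to an independent set $J\subseteq X$ of size $r(X)$. Then augment $J$ from a larger independent subset of $X+o$. The new element cannot lie in $X$, so it is $o$. Hence $I+o\subseteq J+o$ is independent. ∎

**Matchings.** An *instance* $(G,\mathcal I,\succ)$ consists of a bipartite graph $G=(A\cup O,E)$ of agents and objects, a matroid $\mathcal I$ on $O$, and a strict partial order $\succ_a$ on the neighbors of each agent $a$. The order is a *weak ranking* if incomparability is transitive, and a *strict ranking* if any two distinct neighbors are comparable.

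For a matching $M$, let $M(a)$ be the object of agent $a$, with $M(a)=\emptyset$ if she is unmatched. For $S\subseteq A$, let $M(S)$ be the set of objects matched to agents in $S$. We call $M$ *feasible* (or $\mathcal I$-constrained) if $M(A)\in\mathcal I$. Every agent prefers each of her neighbors to $\emptyset$, and $M\succ_a M'$ means $M(a)\succ_a M'(a)$.

### 2.2 Solution Concepts

The following notions are those of Kavitha et al. [2026]. Let $\mathcal M$ be a nonempty set of feasible matchings.

**Condorcet-winning sets.** For a feasible matching $N$, the *competitor*, define

$$
\begin{aligned}
A_+&:=\{a\in A: N\succ_a M\text{ for all }M\in\mathcal M\},\\
A_-&:=\{a\in A: M\succ_a N\text{ for some }M\in\mathcal M\}.
\end{aligned}
$$

These disjoint sets contain the agents who vote for and against $N$, respectively. The set $\mathcal M$ is *popular* (weakly Condorcet-winning) if $|A_-|\ge|A_+|$ for every competitor. It is *strongly popular* (Condorcet-winning) if $|A_-|>|A_+|$ for every competitor.

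**Pareto optimality.** A set $\mathcal M'$ of feasible matchings *dominates* $\mathcal M$ if $|\mathcal M'|\le|\mathcal M|$ and both of the following hold:

- **(D1)** For every agent $a$ there is $M'\in\mathcal M'$ such that no $M\in\mathcal M$ satisfies $M\succ_a M'$.
- **(D2)** For some agent $a$ there is $M'\in\mathcal M'$ such that $M'\succ_a M$ for all $M\in\mathcal M$.

The set $\mathcal M$ is *Pareto-optimal* if no set dominates it.

**Top-choice matchings.** A feasible matching is *top-choice* if no agent prefers another feasible matching to it.

## 3 Warm-Up: Counting Votes under Strict Rankings

We first show the count in its simplest form. The later sections do not depend on this one.

**Proposition 3.1.** *Under strict rankings and without a matroid constraint, every Pareto-optimal set $\{M_1,M_2\}$ of two matchings is popular.*

*Proof.* Let each agent keep her best object in one of the two matchings, and delete her other edge, if any. Let $N$ be a competitor and $a\in A_+$. The object $N(a)$ is still taken in both matchings, since otherwise moving $a$ to it would give a dominating set. An agent $b$ who holds it is different from $a$, so $N(b)$ differs from her best object. As rankings are strict, $b\in A_+\cup A_-$.

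The objects in $N(A_+)$ therefore have $2|A_+|$ distinct holders, all in $A_+\cup A_-$. Thus $|A_+|\le|A_-|$. ∎

The observation about the holders appears in Kavitha et al. [2026, Section 3], where it supplies the arcs of a branching. Counting the holders directly leaves three issues for the general case. With a matroid, an object can be blocked without being taken. With ties, a holder may abstain from the vote. Finally, strong popularity requires a strict inequality. The minimal choice in the next section resolves all three.

## 4 Pareto Optimality and the Condorcet Dimension under Matroid Constraints

**Theorem 4.1** (Kavitha, Matuschke, and Schmidt-Kraepelin [2026]). *Let $(G,\mathcal I,\succ)$ be an instance with partial-order preferences. Every Pareto-optimal set of at least two feasible matchings is popular. Moreover, if preferences are strict rankings, then every such set is strongly popular, or a top-choice matching exists.*

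Our proof of the second statement works for weak rankings as well. Before giving the proof, we recall the main consequence of the theorem, which is also due to Kavitha et al.

**Corollary 4.2.** *Under weak rankings, there is a popular set of at most two feasible matchings.*

*Proof.* If there is only one feasible matching, it is popular. Otherwise, let the score of a set $\mathcal M$ be the number of pairs $(a,N)$ such that $N$ is feasible and $M\succ_a N$ for some $M\in\mathcal M$. Adding a matching does not lower the score, and under weak rankings, passing to a dominating set strictly raises it. Hence a two-element set of maximum score is Pareto-optimal, and Theorem 4.1 applies. ∎

### 4.1 Proof of Theorem 4.1

The theorem follows from a single inequality.

**Lemma 4.3.** *Let $\mathcal M=\{M_1,\dots,M_k\}$ be a Pareto-optimal set of $k$ feasible matchings under partial-order preferences, and let $N$ be a competitor with $A_+\neq\emptyset$. Then*

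$$|A_-|\ \ge\ (k-1)\,|A_+|+1.$$

*Proof of Theorem 4.1 using Lemma 4.3.* Let $\mathcal M$ be Pareto-optimal with $|\mathcal M|\ge2$. By the lemma, every competitor satisfies $A_+=\emptyset$ or $|A_-|>|A_+|$. Hence $\mathcal M$ is popular.

Now let preferences be weak rankings, and suppose that $\mathcal M$ is not strongly popular. Then some competitor $N$ has $|A_-|\le|A_+|$, which forces $A_+=A_-=\emptyset$. Suppose that $N'\succ_a N$ for some agent $a$ and feasible $N'$. Since $a\notin A_-$ and $\succ_a$ is a weak ranking, $N'\succ_a M$ for all $M\in\mathcal M$. Then $\{N,N'\}$ dominates $\mathcal M$, with $N$ witnessing (D1) and $N'$ witnessing (D2). This is impossible, so $N$ is top-choice. ∎

### 4.2 Proof of Lemma 4.3

Partition the agents into sets $H_1,\dots,H_k$ so that, for $a\in H_i$, the entry $M_i(a)$ is $\succ_a$-maximal among $M_1(a),\dots,M_k(a)$. Let $U$ be the set of agents who are matched in $N$ and do not belong to $A_-$. Then $A_+\subseteq U$ and $r(N(U))=|U|$. An agent outside $U\cup A_-$ is unmatched in $N$, and hence also in every $M_i$.

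**The minimal set.** Call a set $Q\subseteq U$ *rich* if $Q\cap A_+\ne\emptyset$ and

$$r\big(N(Q)\cup M_i(H_i\setminus Q)\big)\ \ge\ |U|\qquad\text{for all }i\in[k].\tag{1}$$

The set $U$ is rich. Fix an inclusionwise minimal rich set $Q$. For $a\in Q$ and $i\in[k]$, put

$$X_i^a:=N(Q-a)\cup M_i(H_i\setminus Q),$$

so that (1) reads $r(X_i^a+N(a))\ge|U|$.

**Claim.** *There is an agent $a\in Q$ with $r(X_i^a)\ge|U|$ for all $i\in[k]$.*

*Proof.* Otherwise, every $a\in Q$ has an index $i(a)$ with

$$r\big(X_{i(a)}^a\big)\ <\ |U|\ \le\ r\big(X_{i(a)}^a+N(a)\big).$$

For each $i$, build $M_i'$ as follows. Start with the edges of $M_i$ at the agents of $H_i\setminus Q$. Then add, one at a time, the edges $(a,N(a))$ for the agents $a\in Q$ with $i(a)=i$. Just before the edge of $a$ is added, the objects in use form an independent subset of $X_i^a$. By Fact 2.1, the object $N(a)$ is unused, and adding it preserves independence. Thus $M_i'$ is a feasible matching.

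In $\mathcal M'=\{M_1',\dots,M_k'\}$, each agent outside $Q$ retains a maximal entry, and each agent $a\in Q$ receives $N(a)$. Since $Q\cap A_-=\emptyset$, condition (D1) holds. Since $Q\cap A_+\ne\emptyset$, condition (D2) holds. So $\mathcal M'$ dominates $\mathcal M$, a contradiction. ∎

**The count.** Take $a$ as in the claim. The set $Q-a$ still satisfies (1), because its $i$-th set in (1) contains $X_i^a$. By the minimality of $Q$, it follows that $Q-a$ is disjoint from $A_+$. Hence

$$|U|-|Q|+1\ \ge\ |A_+|.\tag{2}$$

The sets $H_i\setminus Q$ are disjoint, and those of their members who are matched in $M_i$ lie in $A_-\cup(U\setminus Q)$. Therefore

$$k|U|\ \le\ \sum_{i=1}^k|X_i^a|\ \le\ k\,(|Q|-1)+|A_-|+|U|-|Q|.$$

Rearranging and applying (2) gives

$$|A_-|\ \ge\ (k-1)\big(|U|-|Q|+1\big)+1\ \ge\ (k-1)\,|A_+|+1.$$

This proves Lemma 4.3, and with it Theorem 4.1. ∎

### 4.3 Tightness of the Count

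**Proposition 4.4.** *For all $k\ge2$ and $p\ge1$, equality in Lemma 4.3 is attained with $|A_+|=p$, even under strict rankings and without a matroid constraint.*

*Proof.* Take objects $o_1,\dots,o_p$ and agents $a_1,\dots,a_p$. Agent $a_j$ is adjacent to $o_j$ and, if $j\ge2$, also to $o_{j-1}$, which she likes less. Add *private* agents, each adjacent to a single object: $k$ of them for $o_p$, and $k-1$ for every other object.

Give each private agent her object, and give $o_{j-1}$ to $a_j$ for $j\ge2$. Every object now has $k$ holders. Let $M_i$ match each object to its $i$-th holder, and let $\mathcal M=\{M_1,\dots,M_k\}$.

A set of at most $k$ matchings that satisfies (D1) must serve all private agents. This exhausts $o_p$, so if $p\ge 2$, then $a_p$ must receive $o_{p-1}$, which exhausts that object in turn. Continuing downwards, no $a_j$ receives $o_j$, and (D2) fails. Thus $\mathcal M$ is Pareto-optimal. For the competitor with $N(a_j)=o_j$ for all $j$, the set $A_+$ is $\{a_1,\dots,a_p\}$, and $A_-$ consists of the $(k-1)p+1$ private agents. ∎

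## 5 Discussion

The proof is constructive. Suppose that $\mathcal M$ is any set of $k$ feasible matchings and that a competitor with $A_+\neq\emptyset$ violates the inequality of Lemma 4.3. Start with $Q=U$, and delete an agent satisfying the claim for as long as one exists. The set $Q$ stays rich, since deleting its last member in $A_+$ would yield the inequality by the count. When no agent can be deleted, the proof of the claim produces a set dominating $\mathcal M$. This takes $O(k|A|^2)$ rank evaluations.

The matchings $M_i'$ in the claim may leave agents unmatched, so the argument relies on feasibility being preserved when edges are deleted. Some assumption of this kind is necessary: Kavitha et al. [2026] show that Theorem 4.1 fails when only perfect matchings are allowed. Our proof does not address their question about the Condorcet dimension when the matched objects must form a basis.
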